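\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\fM}{\mathfrak M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[An Averaging Principle on Static Classes]{An Averaging Principle on Static Classes for Non-Monotone Vanishing Discount Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the evolution equation
\[
\partial_t u+F(t,x,Du,D^2u)+\lambda f(t,x,u)=c_0,
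\]
where $F$ is a convex first-order Hamiltonian or a degenerate Bellman operator, and $f$ is Lipschitz but not monotone in $u$. We prove that, on the time scale $1/\lambda$, every solution follows an effective flow on the set of critical solutions. This flow is determined by one scalar differential inequality on each static class. Nothing is assumed about the number of classes or about the convergence of the unperturbed evolution. Every orbit of the effective flow converges or tends to $\pm\infty$. After any constant outside a countable set is added to $f$, the limits $t\to+\infty$ and $\lambda\to0^+$ commute. For Tonelli Hamiltonians satisfying the Mather disconnectedness condition, every bounded solution eventually stays close to a single equilibrium of the effective flow, with no exceptional constants or data. Static classes are constructed from subsolutions alone, so they are also defined for second-order equations.
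\end{abstract}

\maketitle

\section{Introduction}

In this paper, we describe the solution $u_\lambda$ of
\begin{equation}\label{C}\tag{C$_\lambda$}
\begin{cases}
\partial_t u+F(t,x,Du,D^2u)+\lambda f(t,x,u)=c_0&\text{in }(0,+\infty)\times M,\\
u(0,\cdot)=\varphi&\text{in }M,
\end{cases}
\end{equation}
when $\lambda>0$ is small and $t$ is large. The manifold $M$ is closed, the operator $F$ is convex, $c_0$ is its critical value, and $f$ need not be monotone in $u$. All equations are understood in the viscosity sense. The model case is $F=H(x,Du)$ and $f=a(x)u-A$. Its stationary solutions solve
\begin{equation}\label{E}\tag{E$_\lambda$}
\lambda a(x)u+H(x,Du)-A\lambda=c_0\quad\text{in }M.
\end{equation}
Ni, Yan and Zavidovique \cite{NYZ} studied \eqref{E} for Tonelli Hamiltonians with finitely many static classes. They proved that if $a$ is positive on one class and negative on the others, then for large $A$ the maximal solution converges to the elementary solution of the distinguished class.

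There are two classical ways to produce a solution of $H(x,Du)=c_0$ from \eqref{C}. One can set $\lambda=0$ and let $t\to+\infty$, or one can take a stationary solution and let $\lambda\to0^+$. We show that these are the initial and final stages of a single motion, which takes place in the slow time $\tau=\lambda t$ inside the set of critical solutions. A critical solution has one coordinate for each static class. Each coordinate tries to follow an ordinary differential equation, obtained by averaging $f$ against the Mather measures of its class. It is pulled down whenever this is necessary for the function to remain a critical solution.

\subsection*{History of the problem}

The discounted approximation of the critical equation goes back to \cite{LPV}. Convergence of the whole family of discounted solutions was proved in \cite{DFIZ} for convex Hamiltonians, and in \cite{MT,IMT} for degenerate second-order equations. It can fail without convexity \cite{Zi}. Degenerate and nonlinear monotone discounts are treated in \cite{Z,CFZZ,NZ}. In \cite{DNYZ}, monotonicity is required only on average against every Mather measure. That condition was removed in \cite{NYZ}. The sequel \cite{NYZ2} extends the selection of maximal solutions to continuous Hamiltonians and to infinitely many static classes. These results concern stationary solutions.

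For $\lambda=0$, large-time convergence was proved by Fathi \cite{Fa} for Tonelli Hamiltonians. It was extended in \cite{BS0,DSi}, and to degenerate parabolic equations in \cite{CGMT,LN}; the limit is identified in \cite{DSi,GMT}. Convergence can fail if $H$ is not strictly convex \cite{BS0} or depends periodically on time \cite{FM}. For a fixed non-monotone equation, see \cite{WWY,NW} on large-time behavior and \cite{NY} on Lyapunov stability. Such an equation can have non-stationary time-periodic solutions even when it is autonomous \cite{WYZ}.

\subsection*{Motivation of this paper}

Without monotonicity, the stationary problem can have many solutions. A selection theorem for the maximal one does not say which of them is reached from a given initial datum, or whether any is reached. The authors of \cite{NYZ} draw attention to a link between the vanishing discount limit and large-time behavior. They also ask what static classes mean from a purely PDE point of view. The effective flow makes the link precise, and the static classes appear as its coordinates. We know of no earlier description of \eqref{C} on the time scale $1/\lambda$ when there are several static classes.

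Several ingredients come from earlier work. We define Mather measures by convex duality, in the spirit of \cite{BC,IMT}. Our classes are analogous to the critical classes of convex monotone maps in finite dimension \cite{AG}. Lemma \ref{local} is classical for Tonelli Hamiltonians, and \cite{NYZ2} contains a result on extremal Mather measures for first-order equations. Lemma \ref{lower} is a form of the perturbed test function method \cite{Ev}. Theorem \ref{thm1} is of Trotter--Kato type \cite{BP}, although we use no resolvents. A different averaging problem for Hamilton--Jacobi equations, with a graph as reduced space, is studied in \cite{IK}.

\subsection*{Statement of the main results}

The function $f$ is continuous and $K$-Lipschitz in $u$, with $K>0$. We assume one of the following.

\begin{itemize}
\item[(F1)] $M$ is a closed connected Riemannian manifold, and $F=H(x,p)$ is continuous on $T^*M$, convex and superlinear in $p$. The function $f$ does not depend on $t$.
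\item[(F2)] $M=\mathbb T^d$ and
\[
F(t,x,p,X)=\max_{\alpha\in\Lambda}\big\{-\tr\big(\sigma_\alpha\sigma_\alpha^T(t,x)X\big)+H_\alpha(t,x,p)\big\},
\]
where $\Lambda$ is a compact metric space. The matrices $\sigma_\alpha$ and the functions $H_\alpha$ are jointly continuous in all variables, including $\alpha$. They are $1$-periodic in $t$, and $H_\alpha$ is convex in $p$. For some $m>1$ and $C>0$,
\begin{gather*}
C^{-1}|p|^m-C\leqslant H_\alpha(t,x,p)\leqslant C(1+|p|^m),\\
|H_\alpha(t,x,p)-H_\alpha(t,y,p)|\leqslant C(1+|p|^m)|x-y|,\\
|\sigma_\alpha(t,x)-\sigma_\alpha(t,y)|\leqslant C|x-y|.
\end{gather*}
The function $f$ is $1$-periodic in $t$, and Lipschitz in $x$ uniformly for bounded $u$.
\end{itemize}
The diffusion in (F2) may degenerate arbitrarily. We write
\[
\cP w:=\partial_tw+F(t,x,Dw,D^2w)-c_0 .
\]
The critical value $c_0$ is the unique constant for which $\cP w=0$ has a solution that is $1$-periodic in $t$. We fix such a solution $v_0$, independent of $t$ if $F$ is. We write $w(t)=w(t,\cdot)$, and $\|\cdot\|$ is the supremum norm.

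Let $\cB$ be the algebra of continuous functions on $\R\times M$ that are almost periodic in $t$, uniformly in $x$. Thus $\cB=C(\Omega)$, where $\Omega$ is the product of the Bohr compactification of $\R$ with $M$. Let $\cB_L$ consist of the elements that are Lipschitz in $x$, uniformly in $t$. The \emph{critical subsolutions} and \emph{critical solutions} are the elements of
\[
\cS_-:=\{w\in\cB_L:\ \cP w\leqslant0\},\qquad \cS:=\{w\in\cB:\ \cP w=0\}\subset\cS_- .
\]
For every $\varphi\in C(M)$, there is a unique $\psi\in\cS$ such that the solution $u_0$ of (C$_0$) satisfies $\|u_0(t)-\psi(t)\|\to0$ as $t\to+\infty$ (Lemma \ref{profile}). We call $\psi$ the \emph{profile} of $\varphi$.

Smaller algebras can be used in place of $\cB$, with the same proofs, provided they contain $\psi$. One choice is the algebra of functions that are $1$-periodic in $t$, with $\Omega=\mathbb S^1\times M$. If $F$ and $f$ do not depend on $t$, another is $C(M)$, with $\Omega=M$. The reader may keep this last case in mind.

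\begin{defn}\label{def}
A \emph{Mather measure} is a Radon probability measure $\mu$ on $\Omega$ such that $\int g\,d\mu\leqslant0$ whenever $g\in\cB$ and $\cP w+g\leqslant0$ for some $w\in\cB_L$. The set of Mather measures is denoted by $\fM$.

Two points of $\Omega$ are equivalent if $w_1-w_2$ takes the same value at both, for all $w_1,w_2\in\cS_-$. A \emph{static class} is an equivalence class that supports a Mather measure. We denote by $\cQ$ the set of static classes, and by $\fM_q$ the set of Mather measures supported in $q\in\cQ$.
\end{defn}

For $w\in\cS_-$, let $[w]_q$ be the constant value of $w-v_0$ on $q$. The \emph{averaged discount} of the class $q$ is
\[
b(q,z):=\max_{\mu\in\fM_q}\int_\Omega f(\cdot,v_0+z)\,d\mu,\qquad z\in\R .
\]
It is $K$-Lipschitz in $z$. A \emph{slow subsolution} is a locally Lipschitz map $W:[0,+\infty)\to\cB$ with values in $\cS_-$ and with locally bounded Lipschitz constants in $x$, such that for every $q\in\cQ$,
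\begin{equation}\label{slow}
\frac{d}{d\tau}[W(\tau)]_q+b\big(q,[W(\tau)]_q\big)\leqslant0\quad\text{for a.e. }\tau>0.
\end{equation}

Our first result is the averaging principle.

\begin{thm}\label{thm1}
Assume \emph{(F1)} or \emph{(F2)}. For every $\psi\in\cS$ there is a largest slow subsolution $U$ with $U(0)\leqslant\psi$. It takes values in $\cS$ and satisfies $U(0)=\psi$. The maps $S_\tau\psi:=U(\tau)$ form an order-preserving semigroup on $\cS$. If $\varphi\in C(M)$ has profile $\psi$, then for every $T>0$,
\begin{equation}\label{main}
\lim_{\lambda\to0^+}\ \sup_{0\leqslant t\leqslant T/\lambda}\big\|u_\lambda(t)-(S_{\lambda t}\psi)(t)-\big(u_0(t)-\psi(t)\big)\big\|=0 .
\end{equation}
\end{thm}

The term $u_0-\psi$ is an initial layer. If $F$ and $f$ do not depend on $t$ and $u_0(t)$ converges, then $u_\lambda(\tau/\lambda)\to S_\tau\psi$ for every $\tau>0$. A fixed point of all the maps $S_\tau$ is called an \emph{equilibrium}. By Theorem \ref{thm1} and comparison, every uniform limit of stationary solutions as $\lambda\to0^+$ is an equilibrium. For $f=u$, \eqref{main} implies convergence in the classical vanishing discount problem, so by \cite{Zi} convexity cannot be dropped.

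Although $f$ is not monotone, the effective flow has no recurrence other than equilibria.

\begin{thm}\label{thm2}
Assume \emph{(F1)} or \emph{(F2)}, and let $\psi\in\cS$. As $\tau\to+\infty$, $S_\tau\psi$ converges uniformly to an equilibrium, to $+\infty$, or to $-\infty$.
\end{thm}

We next compare this limit with the true large-time behavior. Fix $\varphi$ and its profile $\psi$. As in \eqref{E}, replace $f$ by $f-A$, and let $E(A)\in\cS\cup\{\pm\infty\}$ be the limit given by Theorem \ref{thm2}.

\begin{thm}\label{thm3}
Assume \emph{(F1)} or \emph{(F2)}. The map $E$ is non-decreasing, and it is continuous at all but countably many of the points where it is finite. If $E$ is finite and continuous at $A$, then \eqref{main} holds with the supremum taken over all $t\geqslant0$. In particular,
\[
\lim_{\lambda\to0^+}\ \limsup_{t\to+\infty}\|u_\lambda(t)-E(A)(t)\|=0 .
\]
If $E(A)=\pm\infty$, then $\lim_{\lambda\to0^+}\liminf_{t\to+\infty}\min_M(\pm u_\lambda(t))=+\infty$.
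\end{thm}

Exceptional values of $A$ do occur. Take $H=p^2-1+\cos2\pi x$ on the circle, $f=\sin 2\pi x$ and $A=0$. Then $S_\tau\psi=\psi$. However, $u_\lambda(t)\to-\infty$ for each $\lambda>0$, because $H+\lambda f$ has critical value $\sqrt{1+\lambda^2}-1>0$.

Suppose now that $H$ in (F1) is Tonelli, that is, $C^2$ with $\partial^2H/\partial p^2$ positive definite, and take $\Omega=M$. Let $h^\infty$ be the Peierls barrier and $\cA$ the projected Aubry set. Then Definition \ref{def} gives the usual objects (Proposition \ref{tonelli}), and $\cQ$ is the Mather quotient. Choose $y_q\in q\cap\cA$ and set
\[
d(q,q'):=h^\infty(y_q,y_{q'})+v_0(y_q)-v_0(y_{q'}).
\]
Theorem \ref{thm1} then reads
\[
\lim_{\lambda\to0^+}u_\lambda(\tau/\lambda,x)=\inf_{q\in\cQ}\big\{z(\tau,q)+v_0(y_q)+h^\infty(y_q,x)\big\},\qquad\tau>0 .
\]
Here $z$ is the largest function, locally Lipschitz in $\tau$ uniformly in $q$, such that
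\begin{equation}\label{system}
\begin{gathered}
\partial_\tau z(\tau,q)+b(q,z(\tau,q))\leqslant0,\qquad z(\tau,q')-z(\tau,q)\leqslant d(q,q'),\\
z(0,q)=\min_{y\in M}\{\varphi(y)+h^\infty(y,y_q)\}-v_0(y_q).
\end{gathered}
\end{equation}

In this setting we can also treat the exceptional constants, and all bounded solutions at once. We use the Mather disconnectedness condition of \cite{FFR}:
\begin{itemize}
\item[(MD)] For all $v_1,v_2\in\cS$, the set $(v_1-v_2)(\cA)$ contains no nontrivial interval.
\end{itemize}
It holds if the Mather quotient has zero one-dimensional Hausdorff measure. This is the case if $\dim M\leqslant2$, if $\dim M=3$ and $H$ is $C^4$, and for smooth mechanical Hamiltonians in any dimension \cite{FFR}. It is also the case generically \cite{BC}.

\begin{thm}\label{thm4}
Assume \emph{(F1)} with $H$ Tonelli, and assume \emph{(MD)}. For all $R,\eps>0$ there is $\lambda_0>0$ with the following property. If $\lambda\in(0,\lambda_0)$ and $u$ is any solution of \eqref{C} with $|u|\leqslant R$, then there is an equilibrium $v$ such that
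\[
\limsup_{t\to+\infty}\|u(t)-v\|\leqslant\eps .
\]
\end{thm}

Thus Fathi's convergence theorem is stable under non-monotone perturbations. Bounded time-periodic solutions may exist, but their amplitude tends to $0$ with $\lambda$. We do not know whether (MD) is necessary here. We obtain no rates of convergence, and we do not treat perturbations that depend on $Du$.

We close with two examples. The first is the double well of \cite{NYZ}.

\begin{ex}
Let $H=p^2-V(x)$ on $\mathbb S^1$, where $V\geqslant0$ is $C^2$ and vanishes exactly at $0$ and $X$. Let $f=a(x)u-A$, with $a(0)=1$, $a(X)=-1$ and $A>0$. In terms of the values $z_1,z_2$ of $S_\tau\psi$ at $0$ and $X$, system \eqref{system} becomes
\[
\dot z_1\leqslant A-z_1,\qquad \dot z_2\leqslant A+z_2,\qquad |z_1-z_2|\leqslant d_0:=h^\infty(0,X).
\]
The equilibria are $(A,A+d_0)$ and $(\min\{A,d_0-A\},-A)$. The first is the elementary solution $A+h^\infty(0,\cdot)$ selected in \cite{NYZ}. If $\psi(X)\geqslant-A$, the constant path $(\min\{\psi(0),A\},\min\{\psi(X),A+d_0\})$ is a slow subsolution. It follows that $S_\tau\psi$ tends to the first equilibrium if $\psi(X)>-A$, and to the second if $\psi(X)=-A$. It tends to $-\infty$ if $\psi(X)<-A$. In the first case Theorem \ref{thm3} applies, so the approximation holds for all times.
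\end{ex}

\begin{ex}
Let $H=-p+((|p|-1)^+)^2$ on $\mathbb S^1$, and take $\Omega=\mathbb S^1\times\mathbb S^1$. Here $c_0=0$, and $\cP w\leqslant0$ forces $w$ to be non-increasing, hence constant, along each closed line $x+t=y$. So $\cS_-=\cS$ consists of the waves $\chi(x+t)$ with $|\chi'|\leqslant1$. The lines are the static classes. Testing with small smooth functions shows that each line carries only one Mather measure, the uniform one. Thus $b(q,z)=\bar f(z):=\int f(x,z)\,dx$. For $1$-Lipschitz $\varphi$ we get
\[
u_\lambda(t,x)=Y(\lambda t,x+t)+o(1),\qquad 0\leqslant t\leqslant T/\lambda,
\]
where $Y$ is the largest locally Lipschitz function such that
\[
\max\{\partial_\tau Y+\bar f(Y),\ |\partial_yY|-1\}\leqslant0,\qquad Y(0,\cdot)\leqslant\varphi .
\]
If $f=-u$ and $\min\varphi=0$, then $Y(\tau,y)=\min_{y'}\{e^\tau\varphi(y')+|y-y'|\}$. This converges to the distance from $y$ to the zero set of $\varphi$. In this example there is a continuum of classes, and the unperturbed solution does not converge.
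\end{ex}

\section{Preliminaries}

\subsection*{Viscosity solutions}

We use the parabolic jets, the stability property and the theorem on sums of \cite[Sections 6 and 8]{CIL}. The facts in this subsection are of standard type. We include proofs because we need them for Bellman operators, with constants independent of $\lambda$. The first lemma is the weak Bernstein argument of \cite{BS1}.

\begin{lem}\label{bern}
Assume \emph{(F2)}. Let $u\geqslant1$ be a continuous solution of $\partial_tu+F+g(t,x,u)=0$ on $[s,s']\times M$. Suppose that, on the range of $u$, $g$ is bounded by $B$ and $B$-Lipschitz in $(x,u)$. Then, with $L_B$ depending only on $B$ and $F$,
\[
\Lip(\log u(t))\leqslant L_B+\min\big\{\Lip(\log u(s)),\ L_B(t-s)^{-1/m}\big\}.
\]
\end{lem}

\begin{proof}
For $\xi\in\partial_pH_\alpha(t,x,p)$, the quantity $\xi\cdot p-H_\alpha(t,x,p)$ is the Legendre transform of $H_\alpha$ at $\xi$. The growth conditions bound it below by $c|p|^m-C$, with $c>0$. Hence, for $v\geqslant0$,
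\begin{equation}\label{gain}
\frac{\partial}{\partial v}\big(e^{-v}H_\alpha(t,x,e^vp)\big)\geqslant ce^{(m-1)v}|p|^m-C .
\end{equation}
The function $v=\log u$ solves
\begin{align*}
\partial_tv+\max_\alpha\big\{-\tr(\sigma_\alpha\sigma_\alpha^TD^2v)-|\sigma_\alpha^TDv|^2&+e^{-v}H_\alpha(t,x,e^vDv)\big\}\\
&+e^{-v}g(t,x,e^v)=0 .
\end{align*}
Let $L(t)$ be either of the two bounds in the statement. Suppose that, for some $\eta>0$, the function $v(t,x)-v(t,y)-L(t)|x-y|-\eta/(s'-t)$ has a positive supremum. It is attained at a point with $t>s$ and $r:=|x-y|>0$. Put $\ell=v(t,x)-v(t,y)>Lr$ and $\Theta=e^{(m-1)v(t,y)}\geqslant1$. Apply the theorem on sums, with the index $\alpha$ that is optimal at $y$. The trace terms contribute at most $CLr$, and \eqref{gain} gives
\[
L'r<Cr(1+L^2+\Theta L^m)-\ell\,(c\Theta L^m-C),
\]
where $C$ now depends on $B$. Since $m>1$, the right-hand side is at most $-\frac c2rL^{m+1}$ when $L_B$ is large. Both choices of $L$ satisfy $L'\geqslant-\frac c2L^{m+1}$ when $L_B$ is large. This is a contradiction.
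\end{proof}

\begin{prop}\label{basic}
Assume \emph{(F1)} or \emph{(F2)}, and let $\lambda\in[0,1]$.
\begin{itemize}
\item[(i)] The equation $\cP u+\lambda f(\cdot,u)=0$ has a unique continuous solution $T^\lambda_{s,t}\varphi$, $t\geqslant s$, equal to $\varphi\in C(M)$ at time $s$. If $\eta,\eta'\geqslant0$ and a continuous $w$ satisfies $\cP w+\lambda f(\cdot,w)\leqslant\eta$ and $w(s)\leqslant\varphi+\eta'$, then
\[
w(t)\leqslant T^\lambda_{s,t}\varphi+\big(\eta'+\eta(t-s)\big)e^{K\lambda(t-s)}.
\]
The symmetric statement holds for supersolutions.
\item[(ii)] The constant $c_0$ and the function $v_0$ exist.
\item[(iii)] If $\varphi$ is Lipschitz, then on $s\leqslant t\leqslant s+T/\lambda$ the solution is bounded, Lipschitz in $x$ and uniformly continuous in $t$. The bounds depend only on $T$, $\|\varphi\|$ and $\Lip\varphi$. If $\lambda=0$ and $\varphi$ is only continuous, the same properties hold on $t\geqslant s+1$.
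\item[(iv)] The elements of $\cS$ have a common Lipschitz constant in $x$.
\item[(v)] Let $w_1,w_2$ be continuous and Lipschitz in $x$, with $\cP w_i\leqslant g_i$ and $g_i$ continuous. Then for $\theta\in[0,1]$,
\[
\cP(\theta w_1+(1-\theta)w_2)\leqslant\theta g_1+(1-\theta)g_2 .
\]
\end{itemize}
\end{prop}

\begin{proof}
Comparison holds by doubling variables whenever one of the two functions is Lipschitz in $x$. So (i) follows by uniform approximation, once solutions that are Lipschitz in $x$ exist for Lipschitz data. Given (ii), the bound on $|u|$ in (iii) follows by comparison with $v_0$. A modulus of continuity in $t$ follows from a Lipschitz bound in $x$, using barriers $\chi\pm C_\chi t$ with $\chi$ smooth.

Under (F1), existence for Lipschitz data and (ii) are classical; see \cite{LPV,Tr}. Comparison gives $|\partial_tu|\leqslant Ce^{K\lambda(t-s)}$, and coercivity then bounds $Du$. Moreover $T^0_{s,s+1}\varphi=\min_y\{\varphi(y)+h_1(y,\cdot)\}$, where $h_1$ is the minimal action in time $1$, and $h_1$ is Lipschitz. Indeed, a minimizer spends half of its time at bounded speed. Doubling the speed on a portion of that time saves a time $\eps$ at a cost $O(\eps)$, and this time can be used to move an endpoint by $\eps$. This proves (iii) and (iv).

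Under (F2), truncate $H_\alpha$ outside the ball $\{|p|\leqslant N\}$. The truncated problem has a continuous solution by \cite{CIL}, bounded on finite time intervals independently of $N$. The proof of Lemma \ref{bern}, with $L$ constant, involves only momenta $|p|\leqslant L\sup u$. So for large $N$ we obtain a solution of the original equation that is Lipschitz in $x$.

For (ii), let $v_\delta$ be the periodic solution of $\partial_tv+F+\delta v=0$, which exists because the period map is a contraction. Then $|\delta v_\delta|\leqslant C$, and $\min_Mv_\delta(t)+Ct$ is non-decreasing. Hence $u=v_\delta-\min v_\delta+1$ satisfies $\min_Mu(t)\leqslant C$ for all $t$. By Lemma \ref{bern}, $u$ is bounded and Lipschitz in $x$ uniformly in $\delta$, and we let $\delta\to0$ along a subsequence. If $F$ does not depend on $t$, neither does $v_\delta$. Lemma \ref{bern} now gives (iii). If $w\in\cS$, then $\min_M(w-v_0)(t)$ is non-decreasing and almost periodic, hence constant. So Lemma \ref{bern} gives (iv) in the same way.

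For (v), let $\phi$ be a smooth test function touching $\theta w_1+(1-\theta)w_2$ strictly from above. In a chart, maximize
\[
\theta w_1(t,x)+(1-\theta)w_2(t,y)-\phi(t,\theta x+(1-\theta)y)-\frac{|x-y|^2}{2\rho}.
\]
At the maximum, $|x-y|=O(\rho)$. The theorem on sums gives jets $(a_i,p_i,X_i)$ with $p_i$ bounded, $\theta a_1+(1-\theta)a_2=\partial_t\phi$ and $\theta p_1+(1-\theta)p_2=D\phi$. Under (F2) it also gives, for every $\alpha$,
\begin{align*}
\theta\tr(\sigma_\alpha\sigma_\alpha^T(t,x)X_1)&+(1-\theta)\tr(\sigma_\alpha\sigma_\alpha^T(t,y)X_2)\\
&\leqslant\tr(\sigma_\alpha\sigma_\alpha^T(t,x)D^2\phi)+O(\rho).
\end{align*}
Combine the two subsolution inequalities, use convexity in $p$, and let $\rho\to0$.
\end{proof}

By Riemann sums and stability, (v) extends to integral averages of continuous families that are uniformly Lipschitz in $x$.

\subsection*{The unperturbed evolution}

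The next lemma is the usual description of precompact orbits of a contraction \cite{DS}.

\begin{lem}\label{profile}
Every $\varphi\in C(M)$ has a unique profile. For $\psi_1,\psi_2\in\cS$ we have $\|\psi_1-\psi_2\|=\|\psi_1(0)-\psi_2(0)\|$. The set $\cS$ is compact modulo constants.
\end{lem}

\begin{proof}
The map $P=T^0_{0,1}$ is non-expansive, and the orbit $(P^n\varphi)$ is precompact. Its $\omega$-limit set $\Gamma$ is compact and $P\Gamma=\Gamma$, so $P$ is an isometry of $\Gamma$. Choose $n_k\to\infty$ such that $P^{n_k}\varphi\to\chi'$ and $P^{-n_k}\chi'\to\chi$ in $\Gamma$. Then $\|P^{n_k}\varphi-P^{n_k}\chi\|\to0$, and hence $\|P^n\varphi-P^n\chi\|\to0$. Let $\psi$ be the entire solution with $\psi(n)=P^n\chi$ for $n\in\mathbb Z$. Its integer translates form a precompact set, and it is uniformly continuous. So it is almost periodic, and it is a profile of $\varphi$.

For $\psi_1,\psi_2\in\cS$, the function $\|\psi_1(t)-\psi_2(t)\|$ is non-increasing and almost periodic, hence constant. This gives uniqueness and the identity. Compactness follows from Proposition \ref{basic}(iv).
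\end{proof}

\subsection*{Aubry--Mather theory}

In this subsection $H$ is Tonelli with Lagrangian $L$, and $\Omega=M$. Let $h_t(x,y)$ be the minimal action of $L+c_0$ from $x$ to $y$ in time $t$. We use the following facts from \cite{Fa,Fab,Con}.

We have $T^0_{s,s+t}\varphi=\min_y\{\varphi(y)+h_t(y,\cdot)\}$. The functions $h_t$, $t\geqslant1$, are equi-Lipschitz and converge uniformly to $h^\infty$. Every $w\in\cS_-$ satisfies $w(y)-w(x)\leqslant h_t(x,y)$. Any finite infimum of functions of the form $k+h^\infty(y,\cdot)$ is a critical solution. Every $v\in\cS$ equals $\min_{y\in\cA}\{v(y)+h^\infty(y,\cdot)\}$, where $\cA=\{y:h^\infty(y,y)=0\}$. The classical static classes are the classes in $\cA$ of the relation $h^\infty(x,y)+h^\infty(y,x)=0$. Each of them supports a projected minimizing measure, and all such measures are supported in $\cA$.

\begin{prop}\label{tonelli}
The set $\fM$ consists of the projected minimizing measures. The map $q\mapsto q\cap\cA$ is a bijection from $\cQ$ onto the set of classical static classes.
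\end{prop}

\begin{proof}
The critical value of $H+g$ is $\max\int(g-L)\,d\tilde\mu$, taken over closed measures $\tilde\mu$. Hence the projected minimizing measures form its subdifferential at $g=0$; see \cite{BC}. By Lemma \ref{dual} below, this subdifferential is $\fM$. For $x,y\in\cA$, we have
\[
h^\infty(x,y)+h^\infty(y,x)=\max_{w_1,w_2\in\cS_-}\{(w_1-w_2)(y)-(w_1-w_2)(x)\},
\]
the maximum being attained at $w_1=h^\infty(x,\cdot)$ and $w_2=h^\infty(y,\cdot)$. So the two equivalence relations agree on $\cA$.
\end{proof}

These facts turn Theorem \ref{thm1} into \eqref{system}.

\section{Proof of Theorem \ref{thm1}}

We first show that extreme Mather measures live on single static classes (Lemma \ref{local}). This converts \eqref{slow} into an integral inequality that is linear in the measure. We then prove compactness in the slow time (Lemma \ref{compact}). Every limit is a slow subsolution (Lemma \ref{upper}), and every slow subsolution lies below every limit (Lemma \ref{lower}). These two facts identify the limit.

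\begin{lem}\label{dual}
The set $\fM$ is nonempty, convex and weakly$^*$ compact. If $g\in\cB$ and $\max_{\mu\in\fM}\int g\,d\mu<0$, then $\cP\phi+\theta g\leqslant0$ for some $\theta>0$ and $\phi\in\cB_L$.
\end{lem}

\begin{proof}
For $g\in\cB$, set
\[
c(g):=\inf\{c\in\R:\ \cP w+g\leqslant c\text{ for some }w\in\cB_L\}.
\]
Taking $w=v_0$ gives $c(g)\leqslant\sup g$. No bounded $w$ satisfies $\cP w\leqslant-\eta<0$, as one sees by comparing $w+\eta t$ with $v_0$. Hence $c(g)\geqslant\inf g$. The functional $c$ is monotone and commutes with the addition of constants. It is convex by Proposition \ref{basic}(v). So it is continuous, $c(0)=0$, and its subdifferential at $0$ consists of probability measures. By Definition \ref{def}, this subdifferential is $\fM$. The formula for directional derivatives of convex functions gives
\[
\lim_{\theta\to0^+}\frac{c(\theta g)}\theta=\max_{\mu\in\fM}\int g\,d\mu .
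\]
If the right-hand side is negative, then $c(\theta g)<0$ for small $\theta>0$.
\end{proof}

\begin{lem}\label{local}
Every extreme point of $\fM$ is supported in one static class.
\end{lem}

\begin{proof}
Let $\mu\in\fM$, $w_1,w_2\in\cS_-$ and $\Delta=w_1-w_2$. We claim that if $g\in\cB$, $\phi\in\cB_L$ and $\cP\phi+g\leqslant0$, then
\begin{equation}\label{cond}
\int_{\{\Delta>0\}}g\,d\mu\leqslant0 .
\end{equation}
Fix $s>0$. Choose $\theta\in(0,1)$ so small that $w'=(1-\theta)w_1+\theta\phi$ satisfies $\|w'-w_1\|<s$. Then $\cP w'+\theta g\leqslant0$. Let $\chi_s(r)=\min\{r^+/s,1\}$ and define
\[
w=\max\{w',w_2+2s\},\qquad g_s=g^+\chi_s(\Delta-3s)-g^-\chi_s(\Delta).
\]
Where $w=w'$ we have $\Delta>s$, so $g_s\leqslant g$. Where $w=w_2+2s$ we have $\Delta<3s$, so $g_s\leqslant0$. A test function touching $w$ from above touches whichever of the two functions attains the maximum at that point. Therefore $\cP w+\theta g_s\leqslant0$, and $\int g_s\,d\mu\leqslant0$. Letting $s\to0$ proves \eqref{cond}.

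Apply \eqref{cond} to the pair $(w_2+1/j,w_1)$ and let $j\to\infty$. This gives the same inequality on $\{\Delta\leqslant0\}$. So if $0<\mu\{\Delta>0\}<1$, the conditional measures on $\{\Delta>0\}$ and $\{\Delta\leqslant0\}$ both belong to $\fM$, and $\mu$ is not extreme. We may add any constant to $w_2$. Hence, if $\mu$ is extreme, $\Delta$ is constant $\mu$-almost everywhere, and so it is constant on the support of $\mu$.
\end{proof}

\begin{lem}\label{integral}
In the definition of a slow subsolution, condition \eqref{slow} for all $q\in\cQ$ is equivalent to
\begin{equation}\label{I}
\int_\Omega\Big(W(\tau+h)-W(\tau)+\int_\tau^{\tau+h}f(\cdot,W(r))\,dr\Big)d\mu\leqslant0
\end{equation}
for all $\mu\in\fM$, $\tau\geqslant0$ and $h>0$.
\end{lem}

\begin{proof}
On $q$ we have $W(\tau)=v_0+[W(\tau)]_q$. So \eqref{slow} for a given $q$ is equivalent to \eqref{I} for all $\mu\in\fM_q$. By Lemma \ref{local}, the sets $\fM_q$ contain all extreme points of $\fM$. The Krein--Milman theorem gives \eqref{I} on all of $\fM$.
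\end{proof}

To separate the two time scales, we vary the initial time. For a bounded map $w:\R\to C(M)$, define
\[
(S^\lambda_\tau w)(t):=T^\lambda_{t-\tau/\lambda,\,t}\,w(t-\tau/\lambda).
\]
This is an order-preserving semigroup, and
\begin{equation}\label{lip}
\|S^\lambda_\tau w-S^\lambda_\tau w'\|\leqslant e^{K\tau}\|w-w'\| .
\end{equation}
It commutes with integer translations of $t$, and with all translations if $F$ and $f$ do not depend on $t$. For a map $V$ from slow times to $\cB$, and for $s\in\R$, we put
\[
V^s(t,x):=V(\lambda(t-s))(t,x),\qquad t\geqslant s .
\]
Fix $\psi\in\cS$ and set $U_\lambda(\tau)=S^\lambda_\tau\psi$. Then $U_\lambda^s(t)=T^\lambda_{s,t}\psi(s)$, so each $U_\lambda^s$ solves the perturbed equation.

\begin{lem}\label{compact}
For each $T>0$, the family $(U_\lambda)_{0<\lambda\leqslant1}$ is equi-Lipschitz in $\tau\in[0,T]$ and in $x$, and it is precompact in $C([0,T];\cB)$. Every limit as $\lambda\to0^+$ takes values in $\cS$ and equals $\psi$ at $\tau=0$.
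\end{lem}

\begin{proof}
Comparison gives $\|S^\lambda_h\psi-\psi\|\leqslant\|f(\cdot,\psi)\|he^{Kh}$. By \eqref{lip} and the semigroup property, the family is equi-Lipschitz in $\tau$. By Proposition \ref{basic}(iii) and (iv), the functions $U_\lambda^s$ are equi-Lipschitz in $x$ and equicontinuous in $t$. It follows that $U_\lambda(\tau)(t,x)$ is uniformly equicontinuous in $(\tau,t,x)$. For $n\in\mathbb Z$, \eqref{lip} gives
\begin{equation}\label{ap}
\|U_\lambda(\tau)(\cdot+n)-U_\lambda(\tau)\|\leqslant e^{KT}\|\psi(\cdot+n)-\psi\| .
\end{equation}
The integer translates of $\psi$ form a totally bounded set. So for each $\eta>0$, the integers $n$ with $\|\psi(\cdot+n)-\psi\|\leqslant\eta$ have bounded gaps. By \eqref{ap}, $U_\lambda(\tau)\in\cB$, and for this family local uniform convergence in $t$ implies uniform convergence. The Arzel\`a--Ascoli theorem gives precompactness.

Let $U_\lambda\to U$ along a sequence, and let $0<\tau<T$. With $s=-\tau/\lambda$, the solutions $U_\lambda^s$ converge locally uniformly to $U(\tau)$. By stability, $U(\tau)\in\cS$.
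\end{proof}

We need a chain rule. Let $V$ be a $C^1$ map from slow times to $\cB$, and let $\tau_0=\lambda(t_0-s)>0$. As $(t,x)\to(t_0,x_0)$,
\[
V^s(t,x)-V(\tau_0)(t,x)=\lambda(t-t_0)V'(\tau_0)(t_0,x_0)+o(|t-t_0|).
\]
So the parabolic jets of $V^s$ and $V(\tau_0)$ at $(t_0,x_0)$ differ only by a shift of the time derivative. In the viscosity sense,
\begin{equation}\label{chain}
\cP V^s=\cP V(\tau_0)+\lambda V'(\tau_0)\qquad\text{at }(t_0,x_0).
\end{equation}

\begin{lem}\label{upper}
Let $U$ be a limit of $U_\lambda$, locally uniformly in $\tau$, along a sequence $\lambda\to0^+$. Then $U$ is a slow subsolution.
\end{lem}

\begin{proof}
Fix $h>0$ and put
\[
V(\tau)=\frac1h\int_\tau^{\tau+h}U_\lambda(r)\,dr,\qquad G(\tau)=\frac1h\int_\tau^{\tau+h}f(\cdot,U_\lambda(r))\,dr .
\]
The function $V^s$ is the average of the solutions $U_\lambda^{s-r/\lambda}$ over $r\in[0,h]$. By Proposition \ref{basic}(v), $\cP V^s+\lambda G^s\leqslant0$ for every $s$. By \eqref{chain},
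\[
\cP V(\tau)+\lambda\big(V'(\tau)+G(\tau)\big)\leqslant0\qquad\text{for every }\tau>0 .
\]
Since $V(\tau)\in\cB_L$, Definition \ref{def} gives $\int(V'(\tau)+G(\tau))\,d\mu\leqslant0$ for all $\mu\in\fM$. This is \eqref{I} for $U_\lambda$. It passes to the limit, and to $\tau=0$ by continuity. Lemmas \ref{integral} and \ref{compact} complete the proof.
\end{proof}

\begin{lem}\label{lower}
Let $W$ be a slow subsolution with $W(0)\leqslant\psi$, and let $U$ be as in Lemma \ref{upper}. Then $W\leqslant U$.
\end{lem}

\begin{proof}
Fix $T,\eps>0$, and set
\[
W_h(\tau)=\frac1h\int_\tau^{\tau+h}W(r)\,dr,\qquad g(\tau)=W_h'(\tau)+f(\cdot,W_h(\tau)).
\]
The map $W_h$ is $C^1$ and takes values in $\cS_-$. By \eqref{I}, we can fix $h$ so small that for $\tau\in[0,T]$,
\[
\|W_h(\tau)-W(\tau)\|\leqslant\frac\eps2,\qquad\max_{\mu\in\fM}\int g(\tau)\,d\mu\leqslant\eps .
\]
Choose finitely many points $\tau_i\in[0,T]$ and a smooth partition of unity $(\chi_i)$ on $[0,T]$ such that $\|g(\tau)-g(\tau_i)\|\leqslant\eps$ on the support of $\chi_i$. By Lemma \ref{dual}, there are $\theta_i>0$ and $\phi_i\in\cB_L$ with
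\[
\cP\phi_i+\theta_i\big(g(\tau_i)-2\eps\big)\leqslant0 .
\]
Define
\[
V(\tau):=W_h(\tau)+\lambda\sum_i\frac{\chi_i(\tau)}{\theta_i}\big(\phi_i-W_h(\tau)\big).
\]
For small $\lambda$, this is a convex combination of $W_h(\tau)$ and the $\phi_i$. Hence
\[
\cP V(\tau)\leqslant-\lambda\sum_i\chi_i(\tau)\big(g(\tau_i)-2\eps\big)\leqslant-\lambda\big(g(\tau)-3\eps\big).
\]
Also $V=W_h+O(\lambda)$ in $C^1([0,T];\cB)$. By \eqref{chain}, for small $\lambda$ and all $s$,
\[
\cP V^s+\lambda f(\cdot,V^s)\leqslant4\eps\lambda\quad\text{for }s<t<s+T/\lambda,\qquad V^s(s)\leqslant\psi(s)+\eps .
\]
Proposition \ref{basic}(i) gives $V\leqslant U_\lambda+(1+4T)e^{KT}\eps$ on $[0,T]$. Let $\lambda\to0^+$ along the sequence, and then let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemmas \ref{compact}, \ref{upper} and \ref{lower}, every subsequential limit of $U_\lambda$ is the largest slow subsolution with $U(0)\leqslant\psi$. So the limit is unique, and
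\begin{equation}\label{conv}
\sup_{0\leqslant\tau\leqslant T}\|S^\lambda_\tau\psi-S_\tau\psi\|\to0\qquad\text{for all }\psi\in\cS\text{ and }T>0 .
\end{equation}
The semigroup property, the preservation of order and \eqref{lip} pass to the limit.

Let $\varphi$ have profile $\psi$. Given $\eps>0$, choose $R$ such that $\|u_0(t)-\psi(t)\|\leqslant\eps$ for $t\geqslant R$. On $[0,R]$, comparison gives $u_\lambda=u_0+O(\lambda)$ and $T^\lambda_{0,t}\psi(0)=\psi(t)+O(\lambda)$. For $R\leqslant t\leqslant T/\lambda$, it follows that
\[
\|u_\lambda(t)-T^\lambda_{0,t}\psi(0)\|\leqslant e^{KT}(\eps+O(\lambda)).
\]
Since $T^\lambda_{0,t}\psi(0)=(S^\lambda_{\lambda t}\psi)(t)$, these estimates and \eqref{conv} give \eqref{main}.
\end{proof}

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}

The proof of Theorem \ref{thm2} rests on one observation. The coordinate of a class $q$ can never cross upwards a level at which $b(q,\cdot)$ is positive. Therefore $b(q,\cdot)$ is non-positive at every level to which that coordinate returns from below.

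Write $U(\tau)=S_\tau\psi$, and let $\overline U=\limsup_{\tau\to+\infty}U(\tau)$ pointwise on $\Omega$. By Lemma \ref{profile}, the functions $U(\tau)$ are equicontinuous on $\Omega$ and have uniformly bounded oscillation. So $\overline U$ is identically $+\infty$, identically $-\infty$, or continuous.

\begin{lem}\label{barrier}
Let $w\in\cS_-$ satisfy $w\leqslant U(\tau_0)$ and $w\leqslant\overline U$. Then $w\leqslant U(\tau)$ for all $\tau\geqslant\tau_0$.
\end{lem}

\begin{proof}
We show that $W(\tau)=\max\{U(\tau),w\}$ is a slow subsolution on $[\tau_0,+\infty)$. It takes values in $\cS_-$. Fix $q\in\cQ$, and set $z(\tau)=[U(\tau)]_q$ and $k=[w]_q$. Then $[W(\tau)]_q=\max\{z(\tau),k\}$, and \eqref{slow} holds almost everywhere on $\{z>k\}$. On $\{z\leqslant k\}$, the derivative of $[W]_q$ vanishes almost everywhere. It remains to show that $b(q,k)\leqslant0$ if $z(\tau_1)\leqslant k$ for some $\tau_1$.

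Suppose that $b(q,k)>0$. The solution of $\dot y=-b(q,y)$ with $y(\tau_1)=k$ is then strictly decreasing. By \eqref{slow}, $z\leqslant y$ on $[\tau_1,+\infty)$. Hence $\limsup_{\tau\to+\infty}z(\tau)<k$, which contradicts $w\leqslant\overline U$.

Thus $W$ is a slow subsolution, and $W(\tau_0)=U(\tau_0)$. By maximality and the semigroup property, $W\leqslant U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $\overline U\equiv-\infty$, then $U(\tau)\to-\infty$ uniformly. If $\overline U\equiv+\infty$, Lemma \ref{barrier} with $w=U(\tau_0)$ shows that $U$ is non-decreasing, so it tends to $+\infty$ uniformly.

Otherwise, $\eta(\tau):=\max_\Omega(U(\tau)-\overline U)^+$ tends to $0$ by equicontinuity. Lemma \ref{barrier} with $w=U(\tau_0)-\eta(\tau_0)$ gives
\[
\liminf_{\tau\to+\infty}U(\tau)\geqslant U(\tau_0)-\eta(\tau_0)\qquad\text{for every }\tau_0 .
\]
Taking the upper limit in $\tau_0$ shows that $U(\tau)\to\overline U$ pointwise, hence uniformly. The limit belongs to $\cS$, and it is an equilibrium because each $S_\tau$ is continuous.
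\end{proof}

For Theorem \ref{thm3}, we use the equilibria for nearby values of $A$ to build a trapping region for \eqref{C}. Let $S^A_\tau$ be the effective flow of $f-A$, and put $k(\tau)=(1-e^{-K\tau})/K$.

\begin{lem}\label{strict}
For $\eps>0$ and $v\in\cS$, we have $S^{A+\eps}_\tau v\geqslant S^A_\tau v+\eps k(\tau)$.
\end{lem}

\begin{proof}
We have $k'+Kk=1$, and $b(q,\cdot)$ is $K$-Lipschitz. So $S^A_\tau v+\eps k(\tau)$ is a slow subsolution for $f-A-\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{strict}, $E(A+\eps)\geqslant E(A)+\eps/K$. In particular $E$ is non-decreasing, and it is finite on an interval $I$. The monotone function $A\mapsto\int_ME(A)(0,x)\,dx$ has at most countably many discontinuities in $I$. At every other interior point of $I$, the map $E$ is continuous in $\cB$, by monotonicity, Proposition \ref{basic}(iv) and Lemma \ref{profile}.

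Let $E$ be finite and continuous at $A$. For small $\eps>0$, put $E_\pm=E(A\pm\eps)$. These are equilibria of $S^{A\pm\eps}$, so Lemma \ref{strict} gives
\[
S^A_\tau E_+\leqslant E_+-\eps k(\tau),\qquad S^A_\tau E_-\geqslant E_-+\eps k(\tau).
\]
Let $S^\lambda_\tau$ now refer to $f-A$. By \eqref{conv}, for small $\lambda$ we have $S^\lambda_1E_+\leqslant E_+$, and $S^\lambda_\tau E_+\leqslant E_++\eps$ for $\tau\in[0,1]$. We iterate, and argue in the same way for $E_-$. This gives
\begin{equation}\label{trap}
S^\lambda_\tau E_+\leqslant E_++\eps,\qquad S^\lambda_\tau E_-\geqslant E_--\eps\qquad\text{for all }\tau\geqslant0 .
\end{equation}
Choose $\tau_0>0$ such that $\|S^A_\tau\psi-E(A)\|\leqslant\eps/(2K)$ for $\tau\geqslant\tau_0$, and set $t_0=\tau_0/\lambda$. By Theorem \ref{thm1}, $E_-(t_0)\leqslant u_\lambda(t_0)\leqslant E_+(t_0)$ for small $\lambda$. Comparison and \eqref{trap} yield
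\[
E_-(t)-\eps\leqslant u_\lambda(t)\leqslant E_+(t)+\eps\qquad\text{for all }t\geqslant t_0 .
\]
Since $\|E_\pm-E(A)\|\to0$ as $\eps\to0$, this estimate and \eqref{main} on $[0,t_0]$ prove the convergence for all times.

Finally, suppose that $E(A)=+\infty$, and fix $N$. Choose $\tau_0$ such that $S^A_\tau\psi\geqslant N+1$ for $\tau\geqslant\tau_0$, and put $w=S^A_{\tau_0}\psi$. Choose $\tau_1>0$ such that $S^A_{\tau_1}w\geqslant w+1$. For small $\lambda$, we have $S^\lambda_{\tau_1}w\geqslant w$, and $S^\lambda_\tau w\geqslant N$ for $\tau\leqslant\tau_1$. Moreover $u_\lambda\geqslant w$ at time $(\tau_0+\tau_1)/\lambda$. So $u_\lambda\geqslant N$ at all later times. The case $E(A)=-\infty$ is symmetric.
\end{proof}

\section{Proof of Theorem \ref{thm4}}

Here the solution may evolve on time scales much longer than $1/\lambda$, so Theorem \ref{thm1} is not enough. We show that a minimizing curve cannot close up at a lower value of the solution (Lemma \ref{loop}). A persistent oscillation would then have to descend through a continuum of static classes, and (MD) excludes this (Lemma \ref{osc}).

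We normalize $c_0=0$ and recall the variational representation; see \cite{WWY,NW}. Let $u$ solve \eqref{C}, let $\gamma$ be absolutely continuous, and put $z(r)=u(r,\gamma(r))$. Then
\begin{equation}\label{herglotz}
z(r')-z(r)\leqslant\int_r^{r'}\big[L(\gamma,\dot\gamma)-\lambda f(\gamma,z)\big]\qquad\text{for }r<r' .
\end{equation}
For all $s<t$ and $x\in M$, there is a curve on $[s,t]$ ending at $x$ for which equality holds on every subinterval. We call it a \emph{minimizer} of $u$.

Let $\lambda_n\to0^+$, and let $u_n$ be corresponding solutions with $|u_n|\leqslant R$. It suffices to prove that, along a subsequence, $\limsup_{t\to+\infty}\|u_n(t)-v\|\to0$ for some equilibrium $v$. Put $B=\max_{M\times[-R,R]}|f|$. By comparison,
\begin{equation}\label{near}
\big\|u_n(t+r)-\min_y\{u_n(t,y)+h_r(y,\cdot)\}\big\|\leqslant B\lambda_nr .
\end{equation}
Let $\underline u_n$ and $\overline u_n$ be the lower and upper limits of $u_n(t)$ as $t\to+\infty$. By \eqref{near} with $r=1$, $u_n(t)$ stays within $B\lambda_n$ of an equi-Lipschitz family. So there is $\rho_n\geqslant1/\lambda_n$ such that
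\begin{equation}\label{env}
\underline u_n-(2B+1)\lambda_n\leqslant u_n(t)\leqslant\overline u_n+(2B+1)\lambda_n\qquad\text{for }t\geqslant\rho_n .
\end{equation}
Now use \eqref{near} with $r=\lambda_n^{-1/2}$. It shows that for any $s_n\geqslant\rho_n$, a subsequence of $u_n(s_n)$ converges uniformly to a critical solution.

\begin{lem}\label{loop}
Let $\eta>0$. For large $n$, every minimizer $\gamma$ of $u_n$ on an interval $[s,t]\subset[\rho_n,+\infty)$ satisfies
\[
u_n(s,\gamma(s))\leqslant u_n(t,\gamma(t))+h^\infty(\gamma(t),\gamma(s))+3\eta .
\]
\end{lem}

\begin{proof}
Fix $r_0\geqslant1$ such that $\|h_r-h^\infty\|\leqslant\eta$ for $r\geqslant r_0$. Take $n$ so large that $B\lambda_n(r_0+1)\leqslant\eta$ and $(2B+1)\lambda_n<\eta$. Suppose that the inequality fails. Write $z(r)=u_n(r,\gamma(r))$ and $y=\gamma(s)$, and set
\[
J=\{r:\ u_n(r,y)\leqslant z(s)\},\qquad J'=\{r:\ u_n(r,y)\leqslant z(s)-\eta\}\subset J .
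\]
Let $r\in J$. Apply \eqref{herglotz} to the translate of $\gamma$ that starts at time $r$. Since $z$ satisfies the corresponding equality, Gronwall's lemma gives $u_n(r+t-s,\gamma(t))\leqslant z(t)$. For $r'\in[r_0,r_0+1]$, \eqref{near} then gives
\[
u_n(r+t-s+r',y)\leqslant z(t)+h^\infty(\gamma(t),y)+2\eta\leqslant z(s)-\eta .
\]
Hence $J+[t-s+r_0,\,t-s+r_0+1]\subset J'$. Since $s\in J$, iteration shows that $J'$ contains a half-line. Thus $\overline u_n(y)\leqslant u_n(s,y)-\eta$, which contradicts \eqref{env}.
\end{proof}

\begin{lem}\label{osc}
Under \emph{(MD)}, $\|\overline u_n-\underline u_n\|\to0$.
\end{lem}

\begin{proof}
Suppose not. Along a subsequence, there are $\delta>0$, points $x_n$ and times $\rho_n\leqslant s_n<t_n$ such that
\[
u_n(t_n,x_n)\leqslant u_n(s_n,x_n)-2\delta,\qquad u_n(s_n)\to\psi\in\cS .
\]
Let $\gamma_n$ be a minimizer on $[s_n,t_n]$ ending at $x_n$, and put
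\[
m_n(r)=u_n(r,\gamma_n(r))-\psi(\gamma_n(r)).
\]
Then $m_n(s_n)\to0$, and $m_n(t_n)\leqslant-\delta$ for large $n$. For $r<r'$,
\begin{multline}\label{descent}
m_n(r')-m_n(r)+B\lambda_n(r'-r)\\
\geqslant h_{r'-r}(\gamma_n(r),\gamma_n(r'))-\psi(\gamma_n(r'))+\psi(\gamma_n(r))\geqslant0 .
\end{multline}

For each rational $\ell\in(-\delta,0)$, let $r_n^\ell$ be the first time at which $m_n=\ell$. By \eqref{descent}, $m_n$ decreases at rate at most $B\lambda_n$. Hence $r_n^\ell-s_n\to+\infty$, and $r_n^{\ell'}-r_n^\ell\to+\infty$ whenever $\ell'<\ell$. For each fixed $j\in\mathbb N$ and large $n$,
\[
\ell\leqslant m_n(r_n^\ell-j)\leqslant\ell+B\lambda_nj .
\]
By a diagonal extraction, we may assume that $\gamma_n(r_n^\ell-j)\to y_j^\ell$ for all $j$ and $\ell$. Passing to the limit in \eqref{descent} gives
\[
h_{j-i}(y_j^\ell,y_i^\ell)\leqslant\psi(y_i^\ell)-\psi(y_j^\ell)\qquad\text{for }j>i .
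\]
Let $y^\ell$ be a limit point of $(y^\ell_j)_j$. Let $i$, $j$ and $j-i$ tend to infinity, with both points tending to $y^\ell$. We obtain $h^\infty(y^\ell,y^\ell)\leqslant0$, so $y^\ell\in\cA$.

We claim that for all $\ell,\ell'$,
\begin{equation}\label{dom}
\ell+\psi(y^\ell)\leqslant\ell'+\psi(y^{\ell'})+h^\infty(y^{\ell'},y^\ell).
\end{equation}
If $\ell\leqslant\ell'$, this holds because $\psi$ is a critical subsolution. If $\ell>\ell'$, apply Lemma \ref{loop} on $[r_n^\ell-j,\,r_n^{\ell'}-j']$. Let $n\to\infty$, then $\eta\to0$, and finally let $j,j'\to\infty$ along the chosen subsequences.

The function
\[
\zeta=\inf_{\ell'}\big\{\ell'+\psi(y^{\ell'})+h^\infty(y^{\ell'},\cdot)\big\}
\]
is a critical solution. By \eqref{dom}, $(\zeta-\psi)(y^\ell)=\ell$ for every rational $\ell\in(-\delta,0)$. The set $(\zeta-\psi)(\cA)$ is compact, so it contains $[-\delta,0]$. This contradicts (MD).
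\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Along a subsequence, $u_n(\rho_n)\to v\in\cS$. By \eqref{env} and Lemma \ref{osc}, $\sup_{t\geqslant\rho_n}\|u_n(t)-v\|\to0$. By \eqref{lip} and \eqref{conv}, $u_n(\rho_n+\tau/\lambda_n)\to S_\tau v$ for every $\tau\geqslant0$. Hence $S_\tau v=v$, and $v$ is an equilibrium.
\end{proof}

\end{document}
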